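\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma]{lemma}
\declaretheorem[name=Proposition]{prop}

\newcommand{\lside}[1]{\mathsf{l}(#1)}
\newcommand{\rside}[1]{\mathsf{r}(#1)}
\newcommand{\pos}[1]{\mathsf{p}(#1)}
\newcommand{\G}{\mathcal{G}}
\newcommand{\nb}{\mathsf{nb}_{\G}}
\newcommand{\embr}[1]{\mathsf{embr}_{#1}}
\newcommand{\R}{\mathbb{R}}

\title{Crossing-Free Graphs on Wheel Sets \\ and Embracing Simplices, by Direct Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P = H \cup \{w\}$ be a planar point set in general position in which every point of $H$ is extreme.
Pilz, Welzl and Wettstein proved that, for any family of graphs, the number of crossing-free copies on $P$ is a linear function of the frequency vector of $P$.
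Their proof follows this number along a continuous motion of the points.
We obtain the theorem from a single count on the set $P$ itself.
Each graph is paired with a region from which $w$ could see all its neighbors, and the pairs in which $w$ lies elsewhere are subtracted.

We also give a short proof of the main algorithmic result of the same paper, that the simplicial depth of a point among $n$ points in $\R^d$ can be found in $O(n^{d-1})$ time for fixed $d \geq 3$.
This proof rests on Euler's relation and needs no general position.
\end{abstract}

\section{Introduction}

On a point set in convex position, the number of crossing-free graphs of a given kind is determined by the number of points.
With one point in the interior, the position of that point matters.
The main theorem of Pilz, Welzl and Wettstein~\cite{PWW} says how it matters, and the purpose of this note is to prove that theorem in a simpler way.
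We keep their terminology.

\subparagraph*{Conowheel sets.}
A set $P = H \cup \{w\}$ of $n+1 \geq 2$ points in the plane, no three of them collinear, is a \emph{conowheel set} if each point of $H$ is a vertex of the convex hull of $P$.
The point $w$ may be a vertex too, or it may be interior, in which case $P$ is a \emph{wheel set}.

\subparagraph*{Frequency vectors.}
For $h \in H$, the line directed from $w$ to $h$ has $\lside{h}$ points of $P$ strictly on its left and $\rside{h}$ strictly on its right, so that $\lside{h} + \rside{h} = n-1$.
Let $F_k$ count the points $h \in H$ with $|\lside{h} - \rside{h}| = k$.
Then $F(P) = (F_0,\dots,F_{n-1})$ is the \emph{frequency vector} of $P$.

\subparagraph*{Geometric graphs.}
We draw graphs with vertex set $P$ using straight edges, and call them \emph{crossing-free} if edges meet only in common endpoints.
Given a family $\G$ of abstract graphs on $n+1$ vertices, $\nb(P)$ counts the crossing-free graphs on $P$ whose isomorphism type is in $\G$.

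Randall, Rote, Santos and Snoeyink~\cite{RRSS} counted triangulations and pseudo-triangulations of wheel sets, and Ruiz-Vargas and Welzl~\cite{RW} counted perfect matchings.
The result for arbitrary families is \cite[Theorem~3]{PWW}.

\begin{restatable}{theorem}{thmgraphs}\label{thm:graphs}
For every family $\G$ of graphs on $n+1$ vertices, there are integers $\gamma_n$ and $\lambda_{l,r} = \lambda_{r,l}$ and rationals $\Lambda_k$ such that all conowheel sets $P = H \cup \{w\}$ of size $n+1$ satisfy
\[
  \nb(P) = \gamma_n - \frac12 \sum_{h \in H} \lambda_{\lside{h},\rside{h}} = \sum_{k=0}^{n-1} F_k \Lambda_k \enspace .
\]
In particular, $F(P)$ determines $\nb(P)$.
\end{restatable}

The only earlier proof we know is the one in~\cite{PWW}, which, like~\cite{RRSS}, uses continuous motion.
It determines how $\nb$ jumps when $w$ passes over a segment, solves a difference equation for the $\lambda_{l,r}$, checks that the solution is symmetric, and fits $\gamma_n$ to convex position.
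It also needs any two conowheel sets to be connected by a generic motion within that class.

The proof in Section~\ref{sec:graphs} needs none of these steps.
There, $\gamma_n$ is the size of an explicit set of candidates, and the sum is the number of candidates that fail.
The model is the known count of the triangles containing $w$, where every other triangle is charged to one of its vertices; see Rousseeuw and Ruts~\cite{RR} and \cite[Section~4.2]{PWW}.
What we add is the marking of a region, which makes such a charging work for every family of graphs.

\subparagraph*{Higher dimensions.}
For a finite set $H \subseteq \R^d$, the \emph{simplicial depth}~\cite{Liu} of a point $w$ is the number of $(d+1)$-subsets of $H$ with $w$ in their convex hull.
The second principal result of~\cite{PWW} (Theorem~5 there) lowered the $O(n^d \log n)$ time bound of Afshani, Sheehy and Stein~\cite{ASS}.

\begin{restatable}{theorem}{thmdepth}\label{thm:depth}
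For fixed $d \geq 3$, $O(n^{d-1})$ time suffices to compute the simplicial depth of a point $w$ in an arbitrary set $H$ of $n$ points in $\R^d$.
\end{restatable}

The original proof assumes general position, picks a generic $2$-flat by symbolic perturbation, counts tangents inside this flat, and recurses on a projection of $H$.
In Section~\ref{sec:depth} we replace this by one alternating sum.
For general position, that formula and its derivation from the Euler characteristic are contained in work of Streltsova and Wagner~\cite{SW}.\footnote{It is the case $y=0$ of their identity expressing $f^*_V(x,y)$ through $f_V$.}
Our only contribution here is to observe that it holds for degenerate sets as well and that it yields Theorem~\ref{thm:depth}.
As in~\cite{PWW}, the algorithm calls the standard construction of a hyperplane arrangement.

\section{Geometric Graphs}\label{sec:graphs}

We may assume that $H$ lies on the boundary of an open disk $D$ with center $w$.
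Indeed, the cyclic order of $H$ around $w$ is its cyclic order along the convex hull of $P$.
The usual radial projection onto a circle about $w$ (see~\cite{KM,PWW}) therefore keeps the orientation of every triple, and with it all crossings and all values $\lside{h}$ and $\rside{h}$.

Number the points $h_0,\dots,h_{n-1}$ counterclockwise, with indices modulo $n$.
For $1 \leq k \leq n-1$, the \emph{cap} $C_{i,k}$ is the part of $D$ in the convex hull of the counterclockwise arc from $h_i$ to $h_{i+k}$.
A cap contains the center exactly if its arc exceeds a half circle, so
\begin{equation}\label{eq:cap}
  w \in C_{i,k} \iff k > \lside{h_i} \iff k > \rside{h_{i+k}} \enspace .
\end{equation}

The \emph{chords} of a graph $G$ on $P$ are its edges with both ends in $H$.
If no two of them cross, they cut $D$ into open convex \emph{regions}.
Each chord bounding a region $R$ cuts off a cap on the side away from $R$.
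These are the \emph{caps of $R$}, and they partition $D \setminus R$.

A \emph{marked graph} is a pair $(G,R)$ in which $G$ is a graph on $P$ with isomorphism type in $\G$ and without crossing chords, and $R$ is a region of $G$ that has all neighbors of $w$ on its boundary.
We do not ask that $w$ lie in $R$; see Figure~\ref{fig:marked}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.9]
  \fill[black!15] (5:1) -- (80:1) arc (80:120:1) -- (165:1) -- cycle;
  \draw[black!50] (0,0) circle (1);
  \draw[thick] (120:1) -- (165:1) -- (5:1) -- (80:1);
  \draw[thick] (200:1) -- (310:1);
  \draw[thick,dashed] (120:1) -- (0,0) -- (80:1);
  \foreach \i/\a in {0/200,1/250,2/310,3/5,4/40,5/80,6/120,7/165} {
    \fill (\a:1) circle (0.03);
    \node at (\a:1.17) {$h_{\i}$};
  }
  \draw[thick,fill=white] (0,0) circle (0.035) node[below=2pt] {$w$};
  \node at (0.38,0.43) {$R$};
\end{tikzpicture}
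\caption{A marked graph whose region has the caps $C_{3,2}$, $C_{6,1}$ and $C_{7,4}$. The last one contains $w$, as $4 > \lside{h_7} = 3$.}
\label{fig:marked}
\end{figure}

\begin{lemma}\label{lem:marked}
The number $N$ of marked graphs depends only on $\G$.
The number $c_k$ of marked graphs $(G,R)$ for which $C_{i,k}$ is a cap of $R$ depends only on $\G$ and $k$, and not on $i$ or $P$.
\end{lemma}
\begin{proof}
Two chords cross if and only if their ends alternate on the circle.
A region is specified by its set of caps.
The sets that occur are those whose caps are cut off by distinct chords of $G$, have non-overlapping arcs, and leave no chord of $G$ without both ends on one such arc.
A point of $H$ is on the boundary of the region unless it is interior to one of these arcs.
All these conditions, as well as the isomorphism type of $G$, can be read off the indices, and they are invariant under the shift $i \mapsto i+1$.
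\end{proof}

\thmgraphs*
\begin{proof}
Regions are convex, so a graph without crossing chords is crossing-free if and only if all neighbors of $w$ lie on the boundary of the region containing $w$.
Hence $\nb(P)$ is the number of marked graphs $(G,R)$ with $w \in R$.
In each of the other marked graphs, $w$ lies in exactly one cap of $R$.
Writing $\mu_j := \sum_{k=j+1}^{n-1} c_k$, we get from Lemma~\ref{lem:marked} and~\eqref{eq:cap} that
\begin{equation}\label{eq:count}
  \nb(P) \;=\; N - \sum_{i,k \colon w \in C_{i,k}} c_k
  \;=\; N - \sum_{h \in H} \mu_{\lside{h}}
  \;=\; N - \sum_{h \in H} \mu_{\rside{h}} \enspace ,
\end{equation}
by grouping the caps according to the first or the last point of their arc.

The average of the last two expressions is the first formula, with $\gamma_n := N$ and $\lambda_{l,r} := \mu_l + \mu_r$.
Since $\sum_k F_k = n$, the second follows with $\Lambda_k := N/n - \frac12 \lambda_{(n-1+k)/2,\,(n-1-k)/2}$ for odd $n-k$.
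For even $n-k$ we have $F_k = 0$ and take $\Lambda_k := 0$.
\end{proof}

The coefficients can often be read off directly, as in the following two cases from~\cite{PWW}, where $n \geq 3$.

\subparagraph*{Example, embracing triangles.}
Let $\G$ consist of $K_4$ padded with isolated vertices, so that $\nb(P)$ counts the triangles on $H$ that contain $w$.
A marked graph is any triangle on $H$, with its corners joined to $w$ and its interior marked.
Thus $N = \binom{n}{3}$, and $c_k = n-1-k$ is the number of choices for the third corner.
So $\mu_j = \binom{n-1-j}{2}$, and~\eqref{eq:count} becomes the familiar expression $\binom{n}{3} - \sum_{h \in H} \binom{\lside{h}}{2}$.

\subparagraph*{Example, spanning cycles.}
Here the chords of a marked graph form a path through $H$, which can be closed across $R$ to a crossing-free cycle.
This path is therefore the convex polygon on $H$ with one side missing, and $R$ is the region containing the interior of the polygon.
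We get $N = n$, $c_1 = n-1$, and $c_k = 0$ for $k \geq 2$.
A wheel set has no point with $\lside{h} = 0$, while a set in convex position has one, so~\eqref{eq:count} gives $n$ and $1$ cycles, respectively.

\section{Higher Dimensions: Embracing Simplices}\label{sec:depth}

Now let $H$ be any set of $n$ points in $\R^d$, and take $w$ as the origin.
Let $\embr{k}$ be the number of $k$-subsets of $H$ that are \emph{embracing}, that is, have the origin in their convex hull.
The simplicial depth is $\embr{d+1}$.

Classify the vectors $u \in \R^d$ by the signs of all products $\langle u,h \rangle$, $h \in H$, and, for later convenience, of the coordinates $u_1,\dots,u_d$.
The classes are relatively open convex cones, the \emph{faces} of an arrangement of at most $n+d$ hyperplanes through the origin.
For a face $f$, let $\pos{f}$ be the number of points $h \in H$ with $\langle u,h \rangle > 0$ for $u \in f$.

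\begin{lemma}[cf.~\cite{SW}]\label{lem:euler}
For every $k \geq 1$,
\[
  \embr{k} = \binom{n}{k} - \sum_{f} (-1)^{d - \dim f} \binom{\pos{f}}{k} \enspace .
\]
\end{lemma}
\begin{proof}
The sum counts a $k$-set $A \subseteq H$ with weight $\sum_{f \subseteq U} (-1)^{d - \dim f}$, where $U$ is the open convex set $\{u : \langle u,a \rangle > 0 \text{ for all } a \in A\}$, a union of faces.
By the separation theorem, $U$ is empty exactly if $A$ is embracing, and then the weight is $0$.
Otherwise, cut $U$ into its faces by inserting the hyperplanes one at a time.
Whenever a piece is split, it is replaced by two pieces of the same dimension and one piece of one dimension less.
So the signed number of pieces keeps its initial value $1$.
\end{proof}

To evaluate the sum we use the following classical result, in the usual real RAM model.
Two faces are \emph{incident} if one lies in the closure of the other and their dimensions differ by one.

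\begin{prop}[{\cite{EOS}; see also \cite[Chapter~7]{Ed}}]\label{prop:arr}
Let $m \geq 1$ be fixed.
An arrangement of $n$ affine hyperplanes in $\R^m$, simple or not, has $O(n^m)$ faces and incidences.
For $m \geq 2$ its incidence graph can be built in $O(n^m)$ time, together with a point in each face and the supporting hyperplane of each $(m-1)$-face.
\end{prop}

\thmdepth*
\begin{proof}
By Lemma~\ref{lem:euler}, it suffices to list the faces $f \neq \{\mathbf{0}\}$ with their dimensions and values $\pos{f}$.
Each of them meets exactly one of the $2d$ flats $\{u_j = \pm 1,\ u_{j+1} = \dots = u_d = 0\}$, $1 \leq j \leq d$.
It does so in a face of dimension $\dim f - 1$ of the induced affine arrangement, and all faces of these arrangements arise in this way.
So we work in one such flat, of dimension $m \leq d-1$.
For $m \leq 1$, brute force takes $O(n^2)$ time.
For $m \geq 2$, we apply Proposition~\ref{prop:arr} and propagate $\mathsf{p}$ along incidences, as follows.

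Give each face $f$ the list $Z(f)$ of all $h \in H$ for which $\langle \cdot,h \rangle$ vanishes on $f$ but not on the whole flat.
We enter a point $h$ into its lists by descending from the $(m-1)$-faces in its hyperplane.
This traverses an arrangement of dimension $m-1$ in $O(n^{m-1})$ time, so the total length of the lists and the time to make them are $O(n^m)$.

If $f$ and $f'$ are incident and $\dim f < \dim f'$, only points of $Z(f)$ can have different signs on the two faces.
Hence $\pos{f'} - \pos{f}$ is found by one scan of $Z(f)$.
Compute $\mathsf{p}$ directly for one $m$-face, and spread it to the other $m$-faces by crossing $(m-1)$-faces.
Then treat the remaining faces by decreasing dimension, each from one incident face above it.
Every list is scanned $O(1)$ times, so the total time is $O(n^m) = O(n^{d-1})$.
\end{proof}

The same list of faces gives $\embr{k}$ for any other $k$ with $O(n^{d-1})$ arithmetic operations.

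\begin{thebibliography}{11}

\bibitem{ASS}
P.~Afshani, D.~R. Sheehy, and Y.~Stein.
Approximating the simplicial depth.
arXiv:1512.04856, 2015.

\bibitem{Ed}
H.~Edelsbrunner.
\emph{Algorithms in Combinatorial Geometry}.
Springer, 1987.

\bibitem{EOS}
H.~Edelsbrunner, J.~O'Rourke, and R.~Seidel.
Constructing arrangements of lines and hyperplanes with applications.
\emph{SIAM J. Comput.}, 15(2):341--363, 1986.

\bibitem{KM}
S.~Khuller and J.~S.~B. Mitchell.
On a triangle counting problem.
\emph{Inform. Process. Lett.}, 33(6):319--321, 1990.

\bibitem{Liu}
R.~Y. Liu.
On a notion of data depth based on random simplices.
\emph{Ann. Statist.}, 18(1):405--414, 1990.

\bibitem{PWW}
A.~Pilz, E.~Welzl, and M.~Wettstein.
From crossing-free graphs on wheel sets to embracing simplices and polytopes with few vertices.
arXiv:1812.01595 (numbering refers to this version).
Preliminary version in \emph{Proc.\ SoCG 2017}, LIPIcs 77, pages 54:1--54:16.

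\bibitem{RRSS}
D.~Randall, G.~Rote, F.~Santos, and J.~Snoeyink.
Counting triangulations and pseudo-triangulations of wheels.
In \emph{Proc.\ 13th Canadian Conference on Computational Geometry}, pages 149--152, 2001.

\bibitem{RR}
P.~J. Rousseeuw and I.~Ruts.
Algorithm AS 307: Bivariate location depth.
\emph{J. Roy. Statist. Soc. Ser. C}, 45(4):516--526, 1996.

\bibitem{RW}
A.~J. Ruiz-Vargas and E.~Welzl.
Crossing-free perfect matchings in wheel point sets.
In \emph{A Journey through Discrete Mathematics: A Tribute to Ji\v{r}\'{\i} Matou\v{s}ek}, pages 735--764. Springer, 2017.

\bibitem{SW}
E.~Streltsova and U.~Wagner.
Linear relations between face numbers of levels in arrangements.
arXiv:2504.07752, 2025.

\end{thebibliography}

\end{document}
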